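\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\noindent{\bf\LARGE On the size of the \textit{a-priori} ``imprint'' of General Relativity on the GRACE models used in the Lense-Thirring tests}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate analytically how much of the Lense-Thirring effect a least-squares fit of GRACE data transfers to the even zonal harmonics of the geopotential. In first-order theory about a circular orbit, for general weights and any maximum degree, this ``imprint'' follows in closed form from the covariance matrix of the model. It vanishes if only intersatellite ranging is used, or if a radial bias and once-per-revolution cross-track accelerations are freely estimated. For daily arcs, white weights and maximum degrees from 60 to 90 we prove two-sided bounds. With representative weights and no once-per-revolution parameters, the LAGEOS-LAGEOS II test is biased by $0.11$--$0.56\%$ if GPS positions enter every 300 s, and by $0.8$--$5.6\%$ if they enter every 30 s. The previous analytical estimate was $160\%$. Upper bounds are also given for the test with LARES.
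\end{abstract}

\section{Introduction}
In the General Theory of Relativity (GTR), a body with angular momentum $S\hat s$ gives a test particle of velocity $\vec v$ the gravitomagnetic acceleration
\begin{equation}\label{acc}
\vec A=\frac{2GS}{c^2r^3}\left[3(\hat r\cdot\hat s)\,\hat r\times\vec v+\vec v\times\hat s\right].
\end{equation}
The node $\Omega$ of a circular orbit of radius $a$ then advances at the Lense-Thirring rate $\dot\Omega_{\rm LT}=2GS/(c^2a^3)$ \cite{LT}. Each even zonal harmonic $J_\ell=-\sqrt{2\ell+1}\,\overline C_{\ell0}$ of the Earth adds a classical precession $\dot\Omega_{.\ell}J_\ell$ \cite{Kaula}, with
\begin{equation}\label{node}
\dot\Omega_{.\ell}=n\,(R/a)^\ell P_\ell(0)P'_\ell(\cos I).
\end{equation}
Here $n$ is the mean motion, $I$ the inclination, $R$ the Earth's equatorial radius and $P_\ell$ a Legendre polynomial.

The laser-ranging tests cancel the largest classical terms by combining satellites, following Ciufolini \cite{Ciu96}. The combinations in use \cite{Ries03,IM04,Ior17} are
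\begin{align}
&\dot\Omega^{\rm LAGEOS}+0.542\,\dot\Omega^{\rm LAGEOS\,II},\label{c2}\\
&\dot\Omega^{\rm LAGEOS}+0.344\,\dot\Omega^{\rm LAGEOS\,II}+0.0734\,\dot\Omega^{\rm LARES}.\label{c3}
\end{align}
With unrounded coefficients, the first is free of $J_2$ and the second of $J_2$ and $J_4$. Their relativistic signals are $\mathcal C_{\rm LT}=47.8$ and $50.2$ milliarcseconds per year (mas yr$^{-1}$). Accuracies of about $10\%$ have been claimed with the first \cite{CP04} and of $1$--$2\%$ with the second \cite{Ciu19,Luc19}.

The uncancelled zonals are taken from the GRACE mission, whose two spacecraft also feel the acceleration (\ref{acc}). Iorio \cite{Ior05} pointed out that the GRACE models might therefore carry an ``imprint'' of the effect being tested. Ciufolini and Pavlis \cite{CP05} replied that it is negligible because GRACE is almost polar. Iorio \cite{Ior10} then equated the classical and relativistic node rates of GRACE, one degree at a time, and obtained a bias of $1.6$ times the signal of eq.~(\ref{c2}). He later integrated the pre-fit relativistic signatures in the intersatellite range \cite{Ior12}. Ciufolini et al.\ \cite{Ciu12} argued qualitatively that the low zonals come from the ranging, which is insensitive to secular effects. Iorio, Ruggiero and Corda \cite{IRC13} objected that GPS data also contribute, and concluded that the issue remains open. We know of no later analytical solution.

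Here we solve the least-squares problem itself. Our tools are the Hill-equation description of GRACE by ``lumped'' coefficients \cite{Col84,Sne00,Mey15} and the usual treatment of an unmodelled parameter \cite{TSB}. The results are the general formula (\ref{main}), its explicit form (\ref{closed}), and the bounds (\ref{b2})--(\ref{b3}).

\section{A-priori ``imprint'' of the Lense-Thirring force on the GRACE solutions}
The estimate of Ref.~\cite{Ior10} is the value of one zonal that would reproduce the relativistic node rate of GRACE. A gravity solution, however, adjusts all the coefficients to all the data, and a change in a zonal also disturbs the precisely measured range. We take this competition into account under three assumptions.
\begin{itemize}
\item[(i)] The spacecraft follow the same circular orbit, at angles $\theta\pm\eta$ from its northernmost point. Perturbations are treated to first order.
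\item[(ii)] The data are intersatellite ranging and GPS positions. All arcs have the same length, weights and set of arc parameters, which includes the initial states. Periodic parameters come in sine-cosine pairs that are treated alike. Neither weights nor parameters couple cross-track to in-plane motion.
\item[(iii)] The initial angle $\theta_0$ and the initial Earth-fixed node longitude $\lambda_0$ of the arcs are independent and uniformly distributed.
\end{itemize}
The weights may otherwise be arbitrary, and need not describe the true noise. The maximum degree $L$ is taken even. Table \ref{tab1} lists the orbital parameters.

\begin{table}[ht]
\centering
\caption{Parameters of GRACE. The values of $a$, $I$ and $\dot\Omega_{\rm LT}$ are those of Ref.~\cite{Ior10}; $\eta$ corresponds to a separation of 219 km.}\label{tab1}
\medskip
\begin{tabular}{cccccc}\hline
$a$ (km)&$I$ (deg)&$\eta$&$\dot\Omega_{\rm LT}$ (mas yr$^{-1}$)&$\epsilon=\dot\Omega_{\rm LT}/n$&$\kappa=\cot^2I$\\\hline
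6835&89.02&0.016&177.4&$2.439\times10^{-11}$&$2.926\times10^{-4}$\\\hline
\end{tabular}
\end{table}

\subsection{The general formula}
We use units with $a=n=1$ and write $s=\sin I$. The radial, along-track and cross-track displacements of each spacecraft obey Hill's equations,
\begin{equation}\label{hill}
\ddot x-2\dot y-3x=F_x,\qquad \ddot y+2\dot x=F_y,\qquad \ddot z+z=F_z,
\end{equation}
and the range changes by
\begin{equation}\label{range}
\delta\rho=(x_++x_-)\sin\eta+(y_+-y_-)\cos\eta .
\end{equation}
At orbital angle $\theta$, eq.~(\ref{acc}) and a particular solution of eq.~(\ref{hill}) are
\begin{equation}\label{LTsol}
\vec F=\epsilon\,(\cos I,\ 0,\ 2s\cos\theta),\qquad
(x,y,z)=\epsilon t\,(0,\ -\tfrac12\cos I,\ s\sin\theta).
\end{equation}
This solution has $\delta\rho=0$. Once the initial states are adjusted, the range thus retains no Lense-Thirring signal.

Let the true gravitomagnetic force be $\mu$ times the GTR value, and let the GRACE analysts assume $\mu_0$ times that value. Let $\bs\gamma$ collect the errors of the model in the scaled even zonals $-J_\ell(R/a)^\ell$, $2\le\ell\le L$. They produce a node rate $\bs g\cdot\bs\gamma$ and a mean radial force $\bs f\cdot\bs\gamma$, where
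\[
g_\ell=-P_\ell(0)P'_\ell(\cos I),\qquad f_\ell=-(\ell+1)P_\ell(0)P_\ell(\cos I).
\]
The $\cos\theta$ term of their cross-track force has amplitude $2s\,\bs g\cdot\bs\gamma$.

After the arc parameters are eliminated, the noise-free $\chi^2$ of an arc is a non-negative quadratic form in the history of the mismodelled force. By (ii), it is the same form for every arc. The force of a harmonic of order $m$ is a sum of terms $e^{i(m\lambda_0+k\theta_0)}$, each multiplied by a function of the time elapsed in the arc. By (iii), products of terms with different $(m,k)$ average to zero.

The force (\ref{LTsol}) has $m=0$, so the tesseral harmonics decouple from it. The odd zonals also decouple: their in-plane force has odd $k$ and their cross-track force has even $k$, while the opposite holds for the even zonals and for eq.~(\ref{LTsol}). Finally, eq.~(\ref{LTsol}) contains only the radial term $k=0$ and the cross-track term $|k|=1$. Hence
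\[
\chi^2=\bs\gamma^{\rm T}N\bs\gamma+w\left[\bs g\cdot\bs\gamma-(\mu-\mu_0)\epsilon\right]^2
+w_0\left[\bs f\cdot\bs\gamma-(\mu-\mu_0)\epsilon\cos I\right]^2 .
\]
The matrix $N$, assumed invertible, collects the terms with $|k|\ge2$. The scalars $w,w_0\ge0$ are the weights with which the data measure the node rate and the mean radial force.

The minimum lies at $\bs\gamma=(\mu-\mu_0)\bs\delta$, where the imprint is
\begin{equation}\label{main}
\boxed{\ \bs\delta=\epsilon\,\Sigma\,(w\,\bs g+w_0\cos I\,\bs f)\ }
\end{equation}
and $\Sigma=(N+w\bs g\bs g^{\rm T}+w_0\bs f\bs f^{\rm T})^{-1}$ is the formal covariance matrix of the even zonals of the model. Equation (\ref{main}) holds for every $L$, and it has three consequences.

First, a solution from ranging alone has $w=w_0=0$ by eq.~(\ref{LTsol}), and no imprint.

Second, a free radial accelerometer bias gives $w_0=0$, and free once-per-revolution cross-track accelerations give $w=0$. Together they remove the imprint for any weights. This does not need (iii), since these parameters reproduce the force (\ref{LTsol}) exactly.\footnote{On a circular orbit the Schwarzschild acceleration is radial and constant, so the radial bias absorbs it as well.}

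Third, if $w_0=0$, the rank-one inversion formula gives
\begin{equation}\label{rank1}
\bs\delta=\frac{\epsilon w}{1+q}\,N^{-1}\bs g,\qquad
\bs g\cdot\bs\delta=\frac{q}{1+q}\,\epsilon,\qquad q=w\,\bs g^{\rm T}N^{-1}\bs g .
\end{equation}
All the zonals together therefore absorb only the fraction $q/(1+q)$ of the relativistic node rate of GRACE.

\subsection{The imprinted coefficients}
To obtain numbers we specify the processing. Arcs last 15 revolutions, so their length is $\tau=30\pi$, about one day. Each spacecraft has a free initial state and three free constant accelerometer biases per arc; thus $w_0=0$. Range-rates have white weights with standard deviation $\sigma_{\dot\rho}$ and spacing $\Delta t_{\dot\rho}$. Positions have white weights with $\sigma_{\rm pos}$ per axis and spacing $\Delta t_{\rm pos}$. Sums over epochs are replaced by integrals. In physical units, the relative weight of GPS is measured by
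\begin{equation}\label{zeta}
\zeta=\frac{\sigma_{\dot\rho}}{n\,\eta\cos\eta\ \sigma_{\rm pos}}\sqrt{\frac{2\Delta t_{\dot\rho}}{\Delta t_{\rm pos}}} .
\end{equation}
We normalize $\chi^2$ so that the positions contribute their mean square residual.

The mean square of $te^{it}$ over $|t|\le\tau/2$ is $\tau^2/12$. Its projections on $1$, $e^{it}$ and $e^{-it}$, which the arc parameters absorb, remove $1$, $0$ and $1/4$. Equation (\ref{LTsol}) then gives $w=s^2(\tau^2-15)/24$.

From now on, indices are even and at least 2 unless otherwise stated. Along the orbit, write the potential as
\[
\sum_\ell\gamma_\ell P_\ell(s\cos\theta)={\rm const}+\sum_kV_k\cos k\theta,\qquad
\gamma_\ell=\sum_{k\ge\ell}t_{k\ell}V_k .
\]
Here $t_{k\ell}$ is the coefficient of $P_\ell(\xi)$ in the Chebyshev polynomial $T_k(\xi/s)$. The operation $\gamma_\ell\mapsto(\ell-1)\gamma_\ell$ is triangular in the $V_k$. We write it as
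\[
V_j\mapsto(j-1)V_j+W_j,\qquad W_j=\sum_{k>j}d_{jk}V_k ;
\]
the $d_{jk}$ follow from the recursion (\ref{drec}) in the Appendix.

The periodic solution of eq.~(\ref{hill}) has $x=\sum X_j\cos j\theta$ and $y=\sum Y_j\sin j\theta$, with
\begin{equation}\label{XY}
X_j=\frac{(j-1)V_j+W_j}{j^2-1},\qquad Y_j=\frac{V_j-2X_j}{j}.
\end{equation}
For odd $j$, the $\cos j\theta$ term of $F_z$ has amplitude $2\cot I\sum_{k>j}kV_k$. In particular, $\bs g\cdot\bs\gamma=s^{-2}\cos I\sum_kkV_k$.

By eq.~(\ref{range}), the $j$-th harmonic of the range-rate has amplitude $2v_j\cos\eta\sin j\eta$, where
\begin{equation}\label{vV}
v_j=V_j-\beta_jX_j=\Delta_jV_j-r_jW_j,
\end{equation}
\[
\beta_j=2-j\tan\eta\cot j\eta,\qquad \Delta_j=1-\frac{\beta_j}{j+1},\qquad r_j=\frac{\beta_j}{j^2-1}.
\]
The range-rates of the periodic solution thus contribute to $\chi^2$
\[
\bs\gamma^{\rm T}N_K\bs\gamma=\frac{2}{\zeta^2}\,\|v\|^2,\qquad
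\|v\|^2=\sum_k\frac{v_k^2}{e_k},\qquad e_k=\frac{\eta^2}{\sin^2k\eta}.
\]
The node rate can be expressed in the same variables. Indeed, $\sum kV_k=\sum B_kv_k$ if
\begin{equation}\label{Brec}
\Delta_kB_k=k+\sum_{j<k}r_jB_jd_{jk}.
\end{equation}

Equation (\ref{rank1}) now becomes
\begin{equation}\label{closed}
\delta_\ell=\epsilon\,\frac{\Gamma\cos I}{1+q}\,U_\ell,\qquad \Gamma=\frac{(\tau^2-15)\,\zeta^2}{48},\qquad \Gamma\cos I=3.16\,\zeta^2 .
\end{equation}
With $N_K$ in place of $N$, the $U_\ell$ are the zonals of the potential with $v_k=B_ke_k$, and $q=\kappa\Gamma\sum B_k^2e_k$. The Appendix bounds these sums, as well as the error made in replacing $N$ by $N_K$. For
\begin{equation}\label{domain}
60\le L\le90,\qquad 0.06\le\zeta\le1/3,
\end{equation}
it proves that $0\le q\le5.2\,\zeta^2$ and
\begin{equation}\label{U}
\begin{gathered}
0.47-1.4\zeta^2\le U_4\le1.31+1.4\zeta^2,\\
0.17-1.2\zeta^2\le U_6\le0.87+1.2\zeta^2,\qquad |U_\ell|\le1.42\quad(\ell\ge6).
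\end{gathered}
\end{equation}
Table \ref{tab2} shows the resulting coefficients, $\delta\overline C_{\ell0}=\delta_\ell(a/R)^\ell/\sqrt{2\ell+1}$, for two illustrative weightings.

\begin{table}[ht]
\centering
\caption{Imprint for $\mu-\mu_0=1$. Both cases have $\sigma_{\dot\rho}=0.2\ \mu$m s$^{-1}$, $\Delta t_{\dot\rho}=5$ s and $\sigma_{\rm pos}=2$ cm. For comparison, Ref.~\cite{Ior10} has $\delta\overline C_{40}=2.23\times10^{-10}$.}\label{tab2}
\medskip
\begin{tabular}{ccccc}\hline
Case&$\Delta t_{\rm pos}$&$\zeta$&$\delta\overline C_{40}$&$\delta\overline C_{60}$\\\hline
A&300 s&0.102&$(1.5\text{--}4.7)\times10^{-13}$&$(0.5\text{--}3.0)\times10^{-13}$\\
B&30 s&0.323&$(0.7\text{--}5.2)\times10^{-12}$&$(0.1\text{--}3.4)\times10^{-12}$\\\hline
\end{tabular}
\end{table}

\section{The impact of the ``imprint'' on the LAGEOS and LARES tests}
The laser-ranging analyses subtract the classical precessions computed from the GRACE model and attribute the remainder to gravitomagnetism. In the absence of other errors they therefore measure
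\begin{equation}\label{gain}
\hat\mu=\mu+b\,(\mu-\mu_0),\qquad b=\frac{\Gamma\cos I}{1+q}\,\mathcal M,\qquad \mathcal M=\sum_\ell h_\ell U_\ell .
\end{equation}
Here $h_\ell=\epsilon\,(a/R)^\ell\,\dot\Omega^{\rm comb}_{.\ell}/\mathcal C_{\rm LT}$, where $a$ refers to GRACE and $\dot\Omega^{\rm comb}_{.\ell}$ is the relevant combination of the coefficients (\ref{node}).

If the GRACE model omits the force ($\mu_0=0$), $b$ is the fractional bias of the test. If it includes the GTR value ($\mu_0=1$), any departure from GTR is multiplied by $1+b$. Such a test would be circular only for $b$ close to $-1$.

For $\ell\le10$ we take the $\dot\Omega_{.\ell}$ from Table 1 of Ref.~\cite{Ior17}. For higher degrees we use its orbital elements in eq.~(\ref{node}), together with the bound (\ref{leg}). The combination (\ref{c2}) has $h_2=0$ and
\[
h_4=0.0834,\qquad h_6=0.0463,\qquad h_8=0.0074,\qquad \sum_{\ell\ge10}|h_\ell|\le0.0053 .
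\]
Inserting eq.~(\ref{UV}) of the Appendix, we get
\[
\mathcal M=0.1526V_4+0.0198V_6-0.0569V_8+\mathcal R,\qquad
|\mathcal R|\le0.0102\max_{k\ge10}k|V_k| .
\]
The bounds (\ref{Vb}) give $0.052\le\mathcal M\le0.154$ when $N=N_K$. By eq.~(\ref{dV}), the true $N$ changes $\mathcal M$ by at most $0.118\,\zeta^2$. Hence $0.038\le\mathcal M\le0.167$ in the domain (\ref{domain}), and the LAGEOS-LAGEOS II bias satisfies
\begin{equation}\label{b2}
\boxed{\ \frac{0.12\,\zeta^2}{1+5.2\,\zeta^2}\le b\le0.53\,\zeta^2\ }
\end{equation}

The combination (\ref{c3}) has $h_2=h_4=0$, $h_6=-0.0121$, $h_8=-0.0006$, $h_{10}=0.0196$ and $\sum_{\ell\ge12}|h_\ell|\le0.1275$. Thus $\sum|h_\ell|\le0.160$, and eq.~(\ref{U}) gives
\begin{equation}\label{b3}
|b|\le0.72\,\zeta^2 .
\end{equation}
Table \ref{tab3} evaluates these bounds. For two orbits of equal radius and exactly supplementary inclinations, which is the design of LAGEOS and LARES 2, all the $h_\ell$ vanish and so does $b$.

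\begin{table}[ht]
\centering
\caption{Bias of the Lense-Thirring tests for the cases of Table \ref{tab2}.}\label{tab3}
\medskip
\begin{tabular}{lcc}\hline
&LAGEOS-LAGEOS II&With LARES\\\hline
Ref.~\cite{Ior10}&$160\%$&--\\
Case A&$0.11\%\le b\le0.56\%$&$|b|\le0.76\%$\\
Case B&$0.8\%\le b\le5.6\%$&$|b|\le7.6\%$\\\hline
\end{tabular}
\end{table}

Some centres also estimate constrained empirical accelerations \cite{Dah19}. Suppose that one cross-track sine-cosine pair is added per revolution and spacecraft, with a-priori standard deviation $\sigma_A$. The 30 pairs of an arc can cancel the cross-track force (\ref{LTsol}), whose amplitude is $4.16\times10^{-10}$ m s$^{-2}$. For $\sigma_A=10^{-8}$ m s$^{-2}$, doing so adds only $0.052$ to the unnormalized $\chi^2$. Without these parameters, the same force adds $144$ in case B. Therefore $w$ and $\Gamma$ fall by a factor of more than 2700. The comparison (\ref{sand}) between $N$ and $N_K$ still holds, so $|b|<3\times10^{-5}$ for both combinations.

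We can now see why the earlier assessments disagree. Since $q$ contains the factor $\cos^2I$, the imprint (\ref{closed}) is proportional to $\cos I$ for $q\ll1$ and to $1/\cos I$ for $q\gg1$.

The figures of Ref.~\cite{Ior10} are the limit $q\to\infty$ of eq.~(\ref{rank1}) with a single zonal allowed to vary.\footnote{In that limit eq.~(\ref{node}) reproduces the $\ell=4$ entry of Ref.~\cite{Ior10}. For $\ell=6$ it gives $+1.46\times10^{-10}$ instead of $-2.3\times10^{-11}$.} Adding the results for two degrees assigns the same precession twice. Moreover, $q<0.6$ throughout the domain (\ref{domain}), and the absorbed precession is shared among all the degrees.

The factor $\cos I$ of Ref.~\cite{CP05} and the insensitivity of the ranging invoked in Ref.~\cite{Ciu12} are both confirmed. They do not suffice to make the imprint negligible. The cross-track displacement grows along the arc, and $\cos I$ is accordingly multiplied by $(\tau^2-15)\zeta^2/48\simeq185\,\zeta^2$. The GPS channel stressed in Ref.~\cite{IRC13} thus matters, and in case B it produces a bias of at least $0.8\%$.

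\section{Conclusions}
Under assumptions (i)--(iii), the Lense-Thirring imprint on a GRACE model is given by eq.~(\ref{main}) for any maximum degree. It enters only through the GPS data. It can be computed from the covariance matrix and two scalar weights, and it is removed by a radial bias together with free once-per-revolution cross-track accelerations.

Without those accelerations, for the two weightings considered, the LAGEOS-LAGEOS II bias is positive and at least 280 and 28 times smaller, respectively, than previously estimated. It can nevertheless reach the percent level.

These results have limits. We have not bounded the corrections due to the eccentricity of GRACE, the $J_2$ distortion of its orbit or uneven sampling. The numerical bounds cover $60\le L\le90$, as in many monthly solutions. For static models with $L=180$, such as the one used in Ref.~\cite{Ciu19}, eq.~(\ref{main}) and the conditions for a vanishing imprint apply, but we have not evaluated $b$. Cases A and B do not describe any particular release, and models that include LAGEOS data are not covered.

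Tests aiming at one percent should evaluate eq.~(\ref{main}) for the model adopted, or use a model with $w=w_0=0$.

\appendix
\section{Proof of the bounds}
Throughout, $60\le L\le90$. A superscript $0$ denotes the value at $s=1$.

\subsection{The coefficients $d_{jk}$}
Multiplication of $\gamma_\ell$ by $\ell+\frac12$ has diagonal entries $j+\frac12$ and off-diagonal entries $d_{jk}$. Its square is the Legendre operator plus $\frac14$. In the variable $p=\xi/s$, the Legendre operator is $-(1-p^2)\partial_p^2+2p\,\partial_p-\kappa\,\partial_p^2$. It maps $T_k$ to
\[
k(k+1)T_k+\sum_{j<k}\left[2k-\kappa k(k^2-j^2)\right]T_j+{\rm const}.
\]
Comparing entries, we obtain
\begin{equation}\label{drec}
(j+k+1)\,d_{jk}=2k-\kappa k(k^2-j^2)-\sum_{j<i<k}d_{ji}d_{ik}.
\end{equation}

For $\kappa=0$ we claim that
\[
1\le d^0_{jk}\le D_{jk}\equiv\frac12+\frac{k+1/2}{j+k+1}\le\frac32 .
\]
We use induction on the number $\nu=(k-j)/2-1$ of terms in the sum. The sum is at least $\nu$, which gives the upper bound. Since $D_{ik}$ is convex in $i$ and $D_{kk}=1$, the sum is at most $\frac32\cdot\frac54\nu\le2\nu$. This gives the lower bound.

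For $\kappa>0$, let $p_{\ell j}$ be the coefficient of $\cos j\theta$ in $P_\ell(s\cos\theta)$. Put $m=(\ell-j)/2$ and $m'=(k-\ell)/2$. Then
\begin{align*}
p_{\ell j}&=p^0_{\ell j}\,s^j\,\Phi_1,&\Phi_1&={}_2F_1(-m,\,j+m+\tfrac12;\,\tfrac12;\,\cos^2I),\\
t_{k\ell}&=t^0_{k\ell}\,s^{-\ell}\,\Phi_2,&\Phi_2&={}_2F_1(-m',\,\ell+m';\,-\tfrac12;\,-\kappa).
\end{align*}
The first line is the addition theorem for $P_\ell$, and $p^0_{\ell j}>0$. For the second, expanding $T_k$ in powers gives a multiple of $s^{-\ell}\,{}_2F_1(-m',\ell+m';\ell+\frac32;s^{-2})$, to which we apply eq.~15.8.7 of Ref.~\cite{DLMF}. The same calculation shows that $t^0_{k\ell}<0$ for $k>\ell$, while $t^0_{\ell\ell}=2^{2\ell-1}/\binom{2\ell}{\ell}$.

The series for $\Phi_1$ alternates, and its terms decrease after the constant one. Hence $1-\kappa\ell(\ell+1)/2\le\Phi_1\le1$.

All the non-constant terms of $\Phi_2$ are negative. Put $\psi^2=\kappa(k^2-\ell^2)$, so that $\psi<1.54$. Termwise comparison gives
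\[
1\ge\Phi_2\ge\cosh\psi-\psi\sinh\psi\ge1-0.84\,\psi^2 .
\]
Both factors therefore lie in $[-1,1]$, and
\[
\Phi_1\Phi_2\ge\Phi_1+\Phi_2-1\ge1-0.84\,\kappa k^2 .
\]

Since $\sum_\ell p_{\ell j}t_{k\ell}=0$ for $j<k$, we have $d_{jk}=\sum_{j\le\ell<k}(\ell-k)p_{\ell j}t_{k\ell}$. This is $d^0_{jk}$ times a weighted mean of $s^{j-\ell}\Phi_1\Phi_2$ with positive weights. Using $1\le d^0_{jk}$ and $s^{-k}D_{jk}\le\frac32$, we conclude that
\begin{equation}\label{db}
|d_{jk}|\le\tfrac32,\qquad d_{jk}\ge1-k^2/3200 .
\end{equation}

We also need a sum rule. The Legendre coefficients of
\[
\sum_k\frac{T_k(\xi)}{k}=-\tfrac14\ln\left[4(1-\xi^2)\right]
\]
are $(2\ell+1)/[2\ell(\ell+1)]$. Therefore
\[
\sum_{k>\ell}\frac{|t^0_{k\ell}|}{k}=\frac{t^0_{\ell\ell}}{\ell}-\frac{2\ell+1}{2\ell(\ell+1)}.
\]
Let $\mathcal V=\max_{k\ge10}k|V_k|$. With $|t_{k\ell}|\le s^{-\ell}|t^0_{k\ell}|$, the sum rule and the explicit polynomials $T_4$, $T_6$, $T_8$ give
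\begin{equation}\label{UV}
\begin{aligned}
U_4&=1.830V_4-0.995V_6-0.254V_8\pm0.034\,\mathcal V,\\
U_6&=2.218V_6-1.178V_8\pm0.067\,\mathcal V,\\
U_8&=2.549V_8\pm0.201\,\mathcal V,\qquad |U_\ell|\le0.52\max_{k\ge\ell}k|V_k|\quad(\ell\ge8).
\end{aligned}
\end{equation}
Here $\pm$ denotes a bound on the remainder.

\subsection{The solution for $N=N_K$}
Equation (\ref{drec}) gives $d_{24}=1.1409$, $d_{26}=1.1892$, $d_{28}=1.2094$, $d_{46}=1.0877$, $d_{48}=1.1332$ and $d_{68}=1.0623$. Equation (\ref{Brec}) then yields the following values.
\begin{center}
\begin{tabular}{cccccc}\hline
$k$&$\Delta_k$&$r_k$&$e_k$&$B_k$&$v_k=B_ke_k$\\\hline
2&0.6666&0.33342&0.25009&3.000&0.7504\\
4&0.7997&0.06675&0.06259&6.429&0.4023\\
6&0.8567&0.02866&0.02786&8.937&0.2490\\
8&0.8883&0.01596&0.01571&11.222&0.1763\\\hline
\end{tabular}
\end{center}
Since $k\eta\le1.44<\pi/2$, we have
\[
1\le\beta_k\le1+(k/98)^2,\qquad k^{-2}\le e_k\le k^{-2}+1.4\times10^{-4}.
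\]

If $0<B_j\le j+8$ for all $j<k$, then
\[
\sum_{j<k}r_jB_j\le1.87+\sum_{j=10}^{88}\frac{[1+(j/98)^2](j+8)}{j^2-1}<3.66 .
\]
By induction, eqs.~(\ref{Brec}) and (\ref{db}) give $k-5.5\le B_k\le k+8$ for $k\ge10$. Summing these bounds,
\begin{equation}\label{sums}
\sum_kB_k^2e_k\le95,\qquad \sum_{k\ge10}v_k\le1.89 .
\end{equation}

For arbitrary $v$, let $\mathcal S_j=\sum_{k\ge j}|V_k|$. Equations (\ref{vV}) and (\ref{db}) imply
\[
\mathcal S_j\le\frac{|v_j|}{\Delta_j}+\left(1+\frac{3r_j}{2\Delta_j}\right)\mathcal S_{j+2}.
\]
For $k\ge10$ we have $1/\Delta_k\le1.102$, and $\sum_{j=10}^{88}r_j\le0.0542$. Iterating,
\begin{equation}\label{S}
\mathcal S_{10}\le1.21\sum_{k\ge10}|v_k|,\qquad \mathcal S_4\le1.47\sum_{k\ge4}|v_k| .
\end{equation}

For $v_k=B_ke_k$ this gives $\frac32\mathcal S_{10}\le3.44$. Inserting $|W_k|\le3.44$ in eq.~(\ref{vV}), we find $0<V_k\le2.5/k$ for $k\ge10$. By eq.~(\ref{db}), negative $d_{jk}$ occur only for $k\ge58$, and they contribute to $W_j$ no less than
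\[
-\sum_{k=58}^{90}\left(\frac{k^2}{3200}-1\right)\frac{2.5}{k}>-0.40 .
\]
For $10\le k\le56$, eq.~(\ref{Brec}) gives $B_k\ge k+1$. Then $\Delta_kV_k\ge(k+1)/k^2-0.40\,r_k$, and so $V_k\ge1/k$. Since $\sum_{k=10}^{56}(1-k^2/3200)/k>0.67$,
\[
0.27\le\sum_{k\ge10}d_{jk}V_k\le3.44\qquad(j=4,6,8).
\]
Solving eq.~(\ref{vV}) for $j=8,6,4$ in turn gives
\begin{equation}\label{Vb}
0.57\le V_4\le0.86,\quad 0.30\le V_6\le0.42,\quad 0.20\le V_8\le0.27,\quad \mathcal V\le2.5 .
\end{equation}

\subsection{The difference between $N$ and $N_K$}
We show that
\begin{equation}\label{sand}
(1-3.4\times10^{-4})\,N_K\le N\le(1+\zeta^2/8)\,N_K .
\end{equation}

For the lower bound, discard the positions. The arc parameters add to the range-rate only combinations of $1$, $t$, $\cos t$ and $\sin t$. Over a whole number of revolutions, these absorb the fraction $[k^2(\tau^2/12-2)]^{-1}\le3.4\times10^{-4}$ of the mean square of $e^{ikt}$, $k\ge2$.

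For the upper bound, choose the arc parameters that give the periodic solution, and let $\|v\|=1$. Equation (\ref{S}) and the Cauchy-Schwarz inequality give $|W_j|\le\frac32\cdot1.47\cdot0.41<0.91$. With $|v_k|\le\sqrt{e_k}$, eq.~(\ref{vV}) then yields
\begin{equation}\label{unit}
|V_k|\le1.6/k\qquad(k\ge4).
\end{equation}
The squared amplitudes of the displacements fall into three groups.
\begin{itemize}
\item For $j=2$, we have $X_2=(v_2+W_2)/(3-\beta_2)$ and $Y_2=[v_2-(2-\beta_2)W_2]/(6-2\beta_2)$. As $W_2$ does not involve $v_2$, $|v_2|+|W_2|\le(e_2+0.91^2)^{1/2}$. Hence $X_2^2+Y_2^2\le0.338$.
\item For $j\ge4$, eq.~(\ref{XY}) gives $|X_j|\le2.6/j^2$ and $|Y_j|\le1.6/j^2$. These terms add at most $0.049$.
\item For odd $j\ge3$, the cross-track amplitude is at most $2\cot I\cdot44\cdot1.6/(j^2-1)$. These terms add at most $0.106$.
\end{itemize}
The total is below $1/2$, so the mean square displacement is below $1/4$. The ranging contributes $2/\zeta^2$, which proves eq.~(\ref{sand}).

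For $\zeta\ge0.06$ it follows that $N_K^{1/2}N^{-1}N_K^{1/2}$ differs from the identity by at most $\zeta^2/8$ in norm. By eq.~(\ref{sums}), the exact solution differs from $v_k=B_ke_k$ by a vector of norm at most $\sqrt{95}\,\zeta^2/8$. Equation (\ref{unit}) turns this into
\begin{equation}\label{dV}
|\delta V_k|\le2\zeta^2/k\qquad(k\ge4).
\end{equation}
Equations (\ref{UV}), (\ref{Vb}) and (\ref{dV}) give eq.~(\ref{U}). Equations (\ref{sums}) and (\ref{sand}) give $q\le95\,\kappa\Gamma/(1-3.4\times10^{-4})<5.2\,\zeta^2$.

\subsection{The node coefficients of high degree}
The function $\phi(I)=\sin^{3/2}I\,P'_\ell(\cos I)$ obeys $\phi''+\omega^2\phi=0$, with $\omega^2=(\ell+\frac12)^2-3/(4\sin^2I)$. The derivative of $\phi'^2+\omega^2\phi^2$ is $(\omega^2)'\phi^2$. This quantity is therefore largest at $I=\pi/2$, where it equals $[\ell(\ell+1)P_\ell(0)]^2$. Wallis's inequality $P_\ell(0)^2\le2/[\pi(\ell+\frac12)]$ then gives
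\begin{equation}\label{leg}
|P_\ell(0)P'_\ell(\cos I)|\le0.65\,\sin^{-3/2}I\qquad(\ell\ge12,\ \sin I\ge0.79).
\end{equation}
This covers LAGEOS, LAGEOS II and LARES. The tails of $\sum|h_\ell|$ are thus bounded by geometric series with ratios $(a/a_{\rm sat})^2=0.310$, $0.316$ and $0.762$.

\begin{thebibliography}{99}
\bibitem{LT} J. Lense and H. Thirring, Physikalische Zeitschrift, Vol. 19, pp. 156-163, 1918.
\bibitem{Kaula} W. M. Kaula, Theory of Satellite Geodesy. Waltham: Blaisdell, 1966.
\bibitem{Ciu96} I. Ciufolini, On a new method to measure the gravitomagnetic field using two orbiting satellites, Il Nuovo Cimento A, Vol. 109, pp. 1709-1720, 1996.
\bibitem{Ries03} J. C. Ries, R. J. Eanes and B. D. Tapley, Lense-Thirring precession determination from laser ranging to artificial satellites, in Nonlinear Gravitodynamics, R. Ruffini and C. Sigismondi, Eds. Singapore: World Scientific, 2003, pp. 201-211.
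\bibitem{IM04} L. Iorio and A. Morea, The impact of the new Earth gravity models on the measurement of the Lense-Thirring effect, General Relativity and Gravitation, Vol. 36, pp. 1321-1333, 2004.
\bibitem{Ior17} L. Iorio, A comment on ``A test of general relativity using the LARES and LAGEOS satellites and a GRACE Earth gravity model'', arXiv:1701.06474, 2017.
\bibitem{CP04} I. Ciufolini and E. C. Pavlis, A confirmation of the general relativistic prediction of the Lense-Thirring effect, Nature, Vol. 431, pp. 958-960, 2004.
\bibitem{Ciu19} I. Ciufolini et al., An improved test of the general relativistic effect of frame-dragging using the LARES and LAGEOS satellites, arXiv:1910.09908, 2019.
\bibitem{Luc19} D. M. Lucchesi et al., An improved measurement of the Lense-Thirring precession on the orbits of laser-ranged satellites with an accuracy approaching the 1\% level, arXiv:1910.01941, 2019.
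\bibitem{Ior05} L. Iorio, On the reliability of the so-far performed tests for measuring the Lense-Thirring effect with the LAGEOS satellites, New Astronomy, Vol. 10, pp. 603-615, 2005.
\bibitem{CP05} I. Ciufolini and E. C. Pavlis, On the measurement of the Lense-Thirring effect using the nodes of the LAGEOS satellites, New Astronomy, Vol. 10, pp. 636-651, 2005.
\bibitem{Ior10} L. Iorio, On possible a-priori ``imprinting'' of General Relativity itself on the performed Lense-Thirring tests with LAGEOS satellites, arXiv:1001.3446, 2010.
\bibitem{Ior12} L. Iorio, Dynamical orbital effects of General Relativity on the satellite-to-satellite range and range-rate in the GRACE mission: a sensitivity analysis, arXiv:1011.1916v5, 2012.
\bibitem{Ciu12} I. Ciufolini et al., Phenomenology of the Lense-Thirring effect in the Solar System: measurement of frame-dragging with laser ranged satellites, New Astronomy, Vol. 17, pp. 341-346, 2012.
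\bibitem{IRC13} L. Iorio, M. L. Ruggiero and C. Corda, Novel considerations about the error budget of the LAGEOS-based tests of frame-dragging with GRACE geopotential models, arXiv:1307.0753, 2013.
\bibitem{Col84} O. L. Colombo, The Global Mapping of Gravity with Two Satellites. Delft: Netherlands Geodetic Commission, 1984.
\bibitem{Sne00} N. Sneeuw, A Semi-Analytical Approach to Gravity Field Analysis from Satellite Observations. Munich: Deutsche Geod\"atische Kommission, 2000.
\bibitem{Mey15} U. Meyer et al., The effect of pseudo-stochastic orbit parameters on GRACE monthly gravity fields: insights from lumped coefficients, IAG Symposia, doi:10.1007/1345\_2015\_67, 2015.
\bibitem{TSB} B. D. Tapley, B. E. Schutz and G. H. Born, Statistical Orbit Determination. Burlington: Elsevier, 2004, Chap. 6.
\bibitem{Dah19} C. Dahle et al., The GFZ GRACE RL06 monthly gravity field time series: processing details and quality assessment, Remote Sensing, Vol. 11, 2116, 2019.
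\bibitem{DLMF} F. W. J. Olver et al., Eds., NIST Handbook of Mathematical Functions. Cambridge: Cambridge University Press, 2010.
\end{thebibliography}

\end{document}
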